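\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nap}{\nabla^\perp}
\newcommand{\nep}{\nabla^{\perp,\epsilon}}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dd}{{\rm d}}
\newcommand{\weak}{\rightharpoonup}

\title[Weak Rigidity of the Gauss-Codazzi-Ricci Equations]{An Elementary Proof of the Global Weak Rigidity\\ of the Gauss-Codazzi-Ricci Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

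\begin{document}

\begin{abstract}
We study the weak rigidity of the Gauss-Codazzi-Ricci (GCR) equations on a Riemannian manifold with $W^{1,p}$ metric, $p>2$: a weak limit of solutions bounded in $L^p_\loc$ is again a solution. We give a short, self-contained proof of this theorem of Chen and Li in all dimensions and codimensions. It rests on one estimate, which says that mollifying a factor of a wedge product at scale $t$ changes the integral of the product by $O(t^{(p-2)/(p-1)})$, uniformly along the sequence. The estimate follows by differentiating in $t$, integrating by parts, and applying the inequalities of Young and H\"older. The proof needs no div-curl lemma, Hodge decomposition, Fourier transform, or Sobolev embedding.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior of the Gauss-Codazzi-Ricci (GCR) equations under weak convergence. These equations are the compatibility conditions satisfied by the second fundamental form and the normal connection of an isometric immersion into a Euclidean space ({\it cf.} \cite{DoC}). The weak rigidity problem asks whether the weak limit of a sequence of solutions bounded in $L^p_\loc$, $p>2$, is a solution. The difficulty is that the equations are quadratic, and products are in general not weakly continuous.

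The problem was solved in local coordinates by Chen-Slemrod-Wang \cite{CSW}, who found the div-curl structure of the system. The global theorem, on manifolds with $W^{1,p}$ metrics, is the main result of Chen-Li \cite[Theorem 4.1]{CL}. Shorter formulations through the Cartan formalism, as well as extensions, appear in \cite[\S 7.1]{CL} and \cite{BLS,CG,CL2,Li}. All the proofs known to us pass through compensated compactness, and the shortest have three analytic stages. First, the curls of the unknowns, which the equations bound in $L^{p/2}_\loc$, are shown to be compact in some $W^{-1,r}_\loc$ by a Sobolev embedding. Second, this is improved to compactness in $H^{-1}_\loc$ by interpolation between negative Sobolev spaces. Third, one applies a form of the div-curl lemma of Murat \cite{Mur} and Tartar \cite{Tar}, which is in turn proved by Fourier analysis or elliptic theory ({\it cf.} \cite{Pol,RRT}).

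In this paper, we replace all three stages by one calculation. Let $a$ and $b$ be compactly supported $1$--forms in $L^p$ with $da$ and $db$ in $L^1$, and let $\rho_t$ be a mollifier. After an integration by parts, the $t$--derivative of $\int a\wedge(\rho_t*b)$ contains no derivatives of $a$ and $b$ other than $da$ and $db$. H\"older's inequality then bounds it by $Ct^{-1/(p-1)}$, which is integrable at $t=0$ exactly when $p>2$. Thus one factor in each quadratic term may be mollified at a uniformly small cost, after which the passage to the limit is immediate.

The structure of the equations that we use is the one found in \cite{CSW}. The weak continuity statement that we derive, Corollary \ref{cor}, is also known, since it follows from the wedge product theorem of Robbin-Rogers-Temple \cite{RRT} and the first two stages above. Our contribution is its direct proof. The idea of treating the smoothing scale as an extra variable and integrating by parts comes from the estimates for Jacobians and commutators of Brezis-Nguyen \cite{BN} and Lenzmann-Schikorra \cite{LS}. No result of these papers is used in the proof.

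The rest of the paper is arranged as follows. In \S 2, we fix the notation and write the GCR equations in terms of $1$--forms. In \S 3, we prove the mollification estimate, and in \S 4 we deduce the weak rigidity theorem. The remarks in \S 5, on approximate solutions, isometric immersions, and the critical exponent, are not needed for that theorem.

\section{Geometric Notations and the GCR Equations}

\subsection{Notations}
Let $M$ be a smooth $n$-dimensional manifold, not necessarily compact or orientable, with a $W^{1,p}_\loc$ metric $g$. As usual, this means that, in each chart, the positive definite matrix $(g_{ij})$ belongs to $W^{1,p}_\loc$ and is locally bounded together with its inverse $(g^{ij})$. Then the Levi-Civita connection $\na$ has coefficients in $L^p_\loc$, and the Riemann curvature tensor $R$ is a distribution. The role of the normal bundle is played by a smooth vector bundle $E$ of rank $k$ over $M$, with a fibre metric $g^E$ of the same regularity as $g$. Both metrics are written as $\langle\cdot,\cdot\rangle$.

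The unknowns are a symmetric $E$-valued tensor field $B$ and a connection $\nap$ on $E$, both with coefficients in $L^p_\loc$. For vector fields $X,Y,Z$ and a section $\xi$ of $E$, set
\begin{align*}
&\langle S_\xi X,Y\rangle:=\langle B(X,Y),\xi\rangle,
\qquad R^\perp(X,Y):=[\nap_X,\nap_Y]-\nap_{[X,Y]},\\
&(\bar\na_XB)(Y,Z):=\nap_X\big(B(Y,Z)\big)-B(\na_XY,Z)-B(Y,\na_XZ).
\end{align*}
For $1$--forms in a chart, we write $(a\wedge b)_{ij}=a_ib_j-a_jb_i$ and $(da)_{ij}=\p_ia_j-\p_ja_i$.

\subsection{The Gauss-Codazzi-Ricci Equations}
The pair $(B,\nap)$ is a \emph{weak solution} of the GCR equations if
\begin{align}
&\langle B(X,Z),B(Y,W)\rangle-\langle B(X,W),B(Y,Z)\rangle=R(X,Y,Z,W),\label{G}\\
&(\bar\na_XB)(Y,Z)=(\bar\na_YB)(X,Z),\label{C}\\
&R^\perp(X,Y)\xi=B(X,S_\xi Y)-B(Y,S_\xi X)\label{Ri}
\end{align}
in the distributional sense for all smooth $X,Y,Z,W$, and $\xi$. Pairing \eqref{Ri} with a section $\eta$ gives the form $\langle R^\perp(X,Y)\xi,\eta\rangle=\langle[S_\xi,S_\eta]X,Y\rangle$ used in \cite{CL}. Sign conventions play no part below.

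Take a chart $U$ on which $E$ has a smooth frame $\{\eta_\alpha\}$. With summation over repeated indices, define $1$--forms $h^\alpha_l$, $\kappa^\alpha_\beta$, and $\Gamma^m_l$ on $U$ by
\[
B(\bullet,\p_l)=h^\alpha_l\,\eta_\alpha,\qquad
\nap\eta_\beta=\kappa^\alpha_\beta\,\eta_\alpha,\qquad
\na\p_l=\Gamma^m_l\,\p_m,
\]
and let $R_{lm}$ be the $2$--form $R(\bullet,\bullet,\p_l,\p_m)$. Equations \eqref{G}--\eqref{Ri} are tensorial, so it suffices to impose them on the frame fields. Substituting $(X,Y,Z,W,\xi)=(\p_i,\p_j,\p_l,\p_m,\eta_\beta)$, we obtain the $(i,j)$ components of
\begin{align}
R_{lm}&=g^E_{\alpha\beta}\,h^\alpha_l\wedge h^\beta_m,\label{G2}\\
dh^\alpha_l&=\Gamma^m_l\wedge h^\alpha_m-\kappa^\alpha_\beta\wedge h^\beta_l,\label{C2}\\
d\kappa^\alpha_\beta&=g^{lm}g^E_{\beta\gamma}\,h^\alpha_l\wedge h^\gamma_m-\kappa^\alpha_\gamma\wedge\kappa^\gamma_\beta.\label{R2}
\end{align}
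Hence $(B,\nap)$ is a weak solution if and only if \eqref{G2}--\eqref{R2} hold in the distributional sense in every such chart. Every nonlinear term here is a wedge product of two unknowns, multiplied by a fixed locally bounded coefficient.

\section{A Mollification Estimate for Wedge Products}

In this section, we work in $\R^n$. Let $2<p<\infty$, $p':=\frac{p}{p-1}$, and $\theta:=\frac1{p-1}\in(0,1)$. Fix an even function $\rho\in C^\infty_c(\R^n)$ with $\int\rho=1$. For a function $\tau$ and $t>0$, write $\tau_t(x):=t^{-n}\tau(x/t)$. Derivatives and convolutions act on forms componentwise. Fix two indices $i,j$, and set
\[
Q(a,b):=\int_{\R^n}(a_ib_j-a_jb_i)\,\dd x.
\]

\begin{lemma}[Mollification Estimate]\label{lem}
Let $a$ and $b$ be compactly supported $1$--forms on $\R^n$ with
$\|a\|_{L^p}+\|b\|_{L^p}+\|da\|_{L^1}+\|db\|_{L^1}\le K$. Then
\begin{equation}\label{est}
|Q(a,b)-Q(a,\rho_t*b)|\le CK^2\,t^{1-\theta}\qquad\mbox{for all $t>0$},
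\end{equation}
where $C$ depends only on $n$, $p$, and $\rho$.
\end{lemma}

\begin{proof}
There are two steps.

\smallskip
{\bf 1.} We compute the $t$--derivative of $Q(a,\rho_t*b)$. For a smooth, compactly supported $1$--form $v$, write $\p_mv_l=\p_lv_m+(dv)_{ml}$ for $l=i,j$, and integrate the terms $\p_lv_m$ by parts. This gives
\begin{equation}\label{parts}
Q(a,\p_mv)=\int\big\{v_m\,(da)_{ij}+a_i\,(dv)_{mj}-a_j\,(dv)_{mi}\big\}\,\dd x.
\end{equation}
By the chain rule, $\p_t\rho_t=-\sum_m\p_m\sigma^m_t$, where $\sigma^m(x):=x^m\rho(x)$. Apply \eqref{parts} to $v=\sigma^m_t*b$, and move the convolution with the odd kernel $\sigma^m_t$ to the other factor in the first term. We obtain
\begin{equation}\label{deriv}
\frac{\dd}{\dd t}Q(a,\rho_t*b)
=\sum_{m}\int\Big\{b_m\big(\sigma^m_t*(da)_{ij}\big)-a_i\big(\sigma^m_t*(db)_{mj}\big)+a_j\big(\sigma^m_t*(db)_{mi}\big)\Big\}\,\dd x.
\end{equation}

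{\bf 2.} Let $f$ be a component of $da$ or $db$. It is an $L^1$ function, and it is also a difference of two derivatives of $L^p$ functions. Since $\|\sigma^m_t\|_{L^1}=C$ and $\|\na\sigma^m_t\|_{L^1}=C/t$, Young's inequality gives
\[
\|\sigma^m_t*f\|_{L^1}\le CK,\qquad\|\sigma^m_t*f\|_{L^p}\le CK/t.
\]
As $\frac1{p'}=(1-\theta)+\frac\theta p$, H\"older's inequality yields
\begin{equation}\label{holder}
\|\sigma^m_t*f\|_{L^{p'}}\le\|\sigma^m_t*f\|_{L^1}^{1-\theta}\,\|\sigma^m_t*f\|_{L^p}^{\theta}\le CK\,t^{-\theta}.
\end{equation}
Therefore, \eqref{deriv} is at most $CK^2t^{-\theta}$ in absolute value. Since $\theta<1$ and $\rho_t*b\to b$ in $L^2$ as $t\to0$, integration from $0$ to $t$ proves \eqref{est}.
\end{proof}

\begin{corollary}\label{cor}
Let $U\subset\R^n$ be open. Let $a^\e\weak a$ and $b^\e\weak b$ be weakly convergent sequences of $1$--forms in $L^p_\loc(U)$ such that $da^\e$ and $db^\e$ are bounded in $L^1_\loc(U)$. Then $a^\e\wedge b^\e\weak a\wedge b$ weakly in $L^{p/2}_\loc(U)$.
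\end{corollary}

\begin{proof}
The products are bounded in $L^{p/2}_\loc$ and $p/2>1$, so it suffices to test them against $\phi\in C^\infty_c(U)$. Choose $\chi\in C^\infty_c(U)$ equal to $1$ on the support of $\phi$, and replace $(a^\e,b^\e)$ by $(\phi a^\e,\chi b^\e)$, and likewise the limits. Since $d(\phi a^\e)=d\phi\wedge a^\e+\phi\,da^\e$, and similarly for $\chi b^\e$, the new forms satisfy the hypotheses of Lemma \ref{lem} with $K$ independent of $\e$. We must show that $Q(a^\e,b^\e)\to Q(a,b)$.

For fixed $t$, the forms $\rho_t*b^\e$ converge pointwise to $\rho_t*b$, by weak convergence. They are uniformly bounded and supported in a fixed compact set, so they converge strongly in $L^{p'}$. Thus $Q(a^\e,\rho_t*b^\e)\to Q(a,\rho_t*b)$, and \eqref{est} gives
\[
\limsup_{\e\to0}|Q(a^\e,b^\e)-Q(a,b)|\le CK^2t^{1-\theta}+|Q(a,\rho_t*b-b)|.
\]
The right-hand side tends to $0$ as $t\to0$.
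\end{proof}

\section{Global Weak Rigidity of the GCR Equations on Riemannian Manifolds}

We can now prove the main theorem, which is \cite[Theorem 4.1]{CL}.

\begin{theorem}[Global Weak Rigidity]\label{main}
Let $p>2$, and let $(M,g)$ be an $n$-dimensional manifold with $W^{1,p}_\loc$ metric. Suppose that the sequence $\{(B^\e,\nep)\}$ has the following properties{\rm :}
\begin{enumerate}
\item[\rm (i)] $B^\e$ and $\nep$ are bounded in $L^p_\loc$, uniformly in $\e${\rm ;}
\item[\rm (ii)] each $(B^\e,\nep)$ is a weak solution of the GCR equations \eqref{G}--\eqref{Ri}.
\end{enumerate}
Then a subsequence converges weakly in $L^p_\loc$ on $M$ to a weak solution $(B,\nap)$ of \eqref{G}--\eqref{Ri}.
\end{theorem}

\begin{proof}
We may take $p<\infty$; for $p=\infty$, choose a weak-$*$ convergent subsequence and use any finite exponent greater than $2$.

\smallskip
{\bf 1.} Fix a smooth connection $\na^0$ on $E$. By (i) and a diagonal argument over a compact exhaustion of $M$, the tensor fields $B^\e$ and $\nep-\na^0$ converge weakly in $L^p_\loc$ along a subsequence. Their limits define a symmetric tensor field $B$ and a connection $\nap$ on all of $M$. It remains to check \eqref{G2}--\eqref{R2} in each chart.

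\smallskip
{\bf 2.} By (i), the right-hand sides of \eqref{C2}--\eqref{R2} are bounded in $L^1_\loc$ along the sequence. By (ii), so are $dh^{\alpha,\e}_l$ and $d\kappa^{\alpha,\e}_\beta$. Corollary \ref{cor} therefore applies to any two of the forms $h^{\alpha,\e}_l$ and $\kappa^{\alpha,\e}_\beta$. Hence every quadratic term in \eqref{G2}--\eqref{R2} converges weakly in $L^{p/2}_\loc$ to the same expression in the limits, its coefficient being fixed and locally bounded. The terms $dh^\alpha_l$, $d\kappa^\alpha_\beta$, and $\Gamma^m_l\wedge h^\alpha_m$ are linear in the unknowns and converge in the distributional sense, while $R_{lm}$ does not depend on $\e$. Thus $(B,\nap)$ satisfies \eqref{G2}--\eqref{R2}.
\end{proof}

\begin{remark}
We have not assumed that $\nep$ is compatible with $g^E$. If it is, then so is $\nap$, because the condition $dg^E_{\alpha\beta}=g^E_{\gamma\beta}\kappa^\gamma_\alpha+g^E_{\alpha\gamma}\kappa^\gamma_\beta$ is affine in $\kappa$. Also, the proof uses only that $\Gamma^m_l\in L^{p'}_\loc$ and that the coefficients $g^E_{\alpha\beta}$ and $g^{lm}g^E_{\beta\gamma}$ lie in $L^{(p/2)'}_\loc$. These are the conditions under which the products in \eqref{G2}--\eqref{R2} are locally integrable for arbitrary $L^p_\loc$ unknowns.
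\end{remark}

\section{Further Results and Remarks}

\subsection{Approximate Solutions}
If we add to \eqref{G2}--\eqref{R2} errors that are bounded in $L^1_\loc$ and tend to $0$ in the distributional sense, the proof of Theorem \ref{main} is unchanged. The rougher errors allowed in \cite[Remark 4.1]{CL} can also be treated by \eqref{deriv}, with the help of Mikhlin's theorem \cite[Chapter IV, \S 3]{St}: if $\mu$ is smooth on $\R^n\setminus\{0\}$ and $|\zeta|^{|\nu|}|\p^\nu\mu(\zeta)|\le A$ for $|\nu|\le n+1$, then the Fourier multiplier $\mu$ has norm at most $C(n,q)A$ on $L^q(\R^n)$ for $1<q<\infty$.

\begin{proposition}
Theorem {\rm \ref{main}} remains true if $(B^\e,\nep)$ satisfies \eqref{G2}--\eqref{R2} only up to errors that tend to $0$ in $W^{-1,r}_\loc$ for some $r\in(1,\infty)$.
\end{proposition}

\begin{proof}
We only need a substitute for \eqref{est} in the proof of Corollary \ref{cor}. After the cut-off, each component $f$ of $da^\e$ or $db^\e$ is the sum of a function bounded in $L^1$ and a distribution whose $W^{-1,r}$ norm is at most $\delta_\e\to0$, both supported in a fixed compact set. Identity \eqref{deriv} still holds, with the first term of \eqref{parts} read as a duality pairing. Its integral over $[s,t]\subset(0,1]$ is a sum of terms $\pm\int u\,Tf\,\dd x$, where $u$ is a component of $a^\e$ or $b^\e$ and
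\[
Tf:=\int_s^t\sigma^m_\lambda*f\,\dd\lambda.
\]
The operator $T$ has norm at most $Ct$ on every $L^q$. The operator $T\p_l$ has the multiplier $\int_s^t\psi(\lambda\zeta)\,\dd\lambda/\lambda$, where $\psi$, the Fourier transform of $\p_l\sigma^m$, is a Schwartz function with $\psi(0)=0$. This multiplier satisfies Mikhlin's condition uniformly in $s$ and $t$. Hence $T:W^{-1,q}\to L^q$ is uniformly bounded for $q=p$ and $q=r$. Since $Tf$ is supported in a fixed compact set, we get $\|Tf\|_{L^p}\le C$ and $\|Tf\|_{L^1}\le C(t+\delta_\e)$. Applying H\"older's inequality as in \eqref{holder} and letting $s\to0$, we obtain
\[
|Q(a^\e,b^\e)-Q(a^\e,\rho_t*b^\e)|\le C(t+\delta_\e)^{1-\theta},
\]
which suffices.
\end{proof}

\subsection{Isometric Immersions}
The companion result for immersions, \cite[Corollary 5.2]{CL}, follows from a standard compactness argument that does not involve the GCR equations ({\it cf.} the discussion in \cite[\S 2]{CG}). We recall it for completeness.

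Let $p>n$, and let $f^\e:(M,g)\to\R^{n+k}$ be isometric immersions bounded in $W^{2,p}_\loc$. Along a subsequence, $f^\e\to f$ weakly in $W^{2,p}_\loc$ and strongly in $C^1_\loc$, so $f$ is an isometric immersion. Given $x_0\in M$, choose a basis $e_1,\dots,e_k$ of the normal space of $f$ at $x_0$. Near $x_0$ and for small $\e$, the Gram-Schmidt process applied to $(\p_1f^\e,\dots,\p_nf^\e,e_1,\dots,e_k)$ gives orthonormal normal frames $\{\eta^\e_\alpha\}$ that are smooth functions of $df^\e$. They converge uniformly and weakly in $W^{1,p}$ to a normal frame of $f$. Hence $h^{\alpha,\e}_l=\eta^\e_\alpha\cdot d(\p_lf^\e)$ and $\kappa^{\alpha,\e}_\beta=\eta^\e_\alpha\cdot d\eta^\e_\beta$ converge weakly in $L^p$ to the second fundamental form and the normal connection of $f$.

\subsection{The Critical Case: $p=2$}
The divergence of $\int_0^1t^{-\theta}\,\dd t$ at $p=2$ reflects an actual failure of Corollary \ref{cor}. For $0\ne\phi\in C^\infty_c(\R^2)$, let
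\[
a^\e=\e^{-1}\phi(x/\e)\,dx^1,\qquad b^\e=\e^{-1}\phi(x/\e)\,dx^2.
\]
These forms tend weakly to $0$ in $L^2$, and $da^\e$ and $db^\e$ are bounded in $L^1$. However, $(a^\e\wedge b^\e)_{12}$ converges to $\|\phi\|_{L^2}^2$ times the Dirac mass at the origin. This example concerns general $1$--forms and is not a counterexample for the GCR equations. For results on those equations at $p=2$, see \cite[\S 6]{CL} and \cite[\S 5]{CG}.

\begin{thebibliography}{99}

\bibitem{BLS}
X. Bai, S. Li, and X. Su,
A wedge product theorem of compensated compactness with critical exponents on Riemannian manifolds,
arXiv:2307.13175.

\bibitem{BN}
H. Brezis and H.-M. Nguyen,
The Jacobian determinant revisited,
\textit{Invent. Math.} \textbf{185} (2011), 17--54.

\bibitem{CG}
G.-Q. Chen and T.~P. Giron,
Weak continuity of curvature for connections in $L^p$,
arXiv:2108.13529.

\bibitem{CL}
G.-Q. Chen and S. Li,
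Global weak rigidity of the Gauss-Codazzi-Ricci equations and isometric immersions of Riemannian manifolds with lower regularity,
\textit{J. Geom. Anal.} \textbf{28} (2018), 1957--2007; arXiv:1607.06862.

\bibitem{CL2}
G.-Q. Chen and S. Li,
Weak continuity of the Cartan structural system and compensated compactness on semi-Riemannian manifolds with lower regularity,
\textit{Arch. Rational Mech. Anal.} \textbf{241} (2021), 579--641; arXiv:1905.02661.

\bibitem{CSW}
G.-Q. Chen, M. Slemrod, and D. Wang,
Weak continuity of the Gauss-Codazzi-Ricci system for isometric embedding,
\textit{Proc. Amer. Math. Soc.} \textbf{138} (2010), 1843--1852.

\bibitem{DoC}
M.~P. do Carmo,
\textit{Riemannian Geometry},
Birkh\"auser: Boston, 1992.

\bibitem{LS}
E. Lenzmann and A. Schikorra,
Sharp commutator estimates via harmonic extensions,
\textit{Nonlinear Anal.} \textbf{193} (2020), 111375.

\bibitem{Li}
S. Li,
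Some recent developments on isometric immersions via compensated compactness and gauge transforms,
arXiv:2409.08922.

\bibitem{Mur}
F. Murat,
Compacit\'e par compensation,
\textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{5} (1978), 489--507.

\bibitem{Pol}
D. Polisevski,
The div-curl lemma revisited,
arXiv:0712.2133.

\bibitem{RRT}
J.~W. Robbin, R.~C. Rogers, and B. Temple,
On weak continuity and the Hodge decomposition,
\textit{Trans. Amer. Math. Soc.} \textbf{303} (1987), 609--618.

\bibitem{St}
E.~M. Stein,
\textit{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press: Princeton, 1970.

\bibitem{Tar}
L. Tartar,
Compensated compactness and applications to partial differential equations,
In: \textit{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium}, Vol. 4, pp. 136--212,
Pitman: Boston, 1979.

\end{thebibliography}
\end{document}
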